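\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}

\title{Optimal Matroid Contention Resolution via Basis Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online contention resolution scheme (OCRS) sees a random set one element at a time and keeps a feasible subset, giving every element a fair chance. Lee and Singla~\cite{LS18} proved that the optimal guarantee for matroids is $1/2$ in a known adversarial order and $1-1/e$ in random order. They obtained both schemes by LP duality from ex-ante prophet inequalities with adaptive prices. Recent proofs of the first bound use principal partitions instead. How much of this machinery is needed?

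We prove both bounds, and both prophet inequalities, from one textbook fact about matroids: Brualdi's exchange bijection. For random order we write down the scheme and analyze each element directly, without values, prices, or duality. For adversarial order we take as prices the gradient of a sum of logarithms, and a single exchange bijection replaces the principal partition.
\end{abstract}

\section{Introduction}

Suppose we round a point $x$ of a matroid polytope by sampling each element $i$ independently with probability $x_i$. The sample may well be dependent. A contention resolution scheme~\cite{CVZ14} repairs it by discarding elements, while keeping each $i$ with probability at least $c\,x_i$. Feldman, Svensson, and Zenklusen~\cite{FSZ16} required the repair to be done online, and achieved $c=1/4$.

Lee and Singla~\cite{LS18} found the optimal constants, $1/2$ for a known adversarial order and $1-1/e$ for a uniformly random order. They price each element by the expected damage that selecting it does to a residual optimum, adapt the analyses of~\cite{KW12,EHKS18} to these prices, and then dualize. Is there a more direct reason for the two constants? We derive both from the following observation.
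\begin{quote}
\emph{The elements of two bases can be paired so that each competes only with its partner.}
\end{quote}

We fix the model in \S\ref{sec:model}, state the results and compare the proofs in \S\ref{sec:results}, and record further sources in \S\ref{sec:related}.

\subsection{Model}\label{sec:model}

Let $N$ be a set of $n$ elements, let $\calF\subseteq 2^N$ be a nonempty downward-closed family, and let $P_\calF$ be the convex hull of the indicator vectors of its members. For a vector $y$ we write $y(S)=\sum_{i\in S}y_i$.

\begin{defn}[Online scheme]
Given $x\in P_\calF$, each element $i$ is \emph{active} independently with probability $x_i$. The elements arrive one at a time and reveal whether they are active. A \emph{scheme} is a possibly randomized rule that selects or rejects each element on arrival, so that the selected set $A$ lies in $\calF$ and contains only active elements. It is \emph{$c$-selectable} if $\Pr[i\in A]\ge c\,x_i$ for all $i$. Such a scheme is a \emph{$c$-OCRS} if the order is fixed and known to it, and a \emph{$c$-RCRS} if the order is uniformly random.
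\end{defn}

Elements with $x_i=0$ are never active. We always delete them, and so assume $x_i>0$.

\begin{defn}[Ex-ante prophet inequality]
Suppose instead that the arriving elements reveal independent values $v_i\ge0$, drawn from known distributions with finite means. A \emph{$c$-approximation ex-ante prophet inequality} is an online algorithm that, for all such distributions, selects a set in $\calF$ whose expected value is at least $c$ times
\begin{equation}\label{eq:exante}
\max_{x\in P_\calF}\ \sum_i x_i\cdot\E[\,v_i\mid v_i\text{ lies in its top $x_i$ quantile}\,].
\end{equation}
Ties at the boundary of a quantile are broken at random.
\end{defn}

\paragraph*{Example: Rank $1$ matroid}
Let $\sum_i x_i=1$. Give element $i$ an exponential clock of rate $x_i$, and select the first element whose clock rings, provided it rings by time $1$. Then $i$ is selected with probability $\int_0^1x_ie^{-t}\,dt=(1-1/e)x_i$. A real element arrives just once, at a uniform time $t\in[0,1]$. It can imitate its clock by ringing with probability $e^{-tx_i}$ when it is active. This is the rank~$1$ RCRS of~\cite[Appendix~A.2]{LS18}. We will see that the same two steps work in every matroid.

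\subsection{Results and Techniques}\label{sec:results}

We prove the following three statements, which contain Theorems~1.4 and~1.5 and Corollary~1.6 of~\cite{LS18}.

\begin{theorem}\label{thm:equiv}
Fix $\calF$, a constant $c\in[0,1]$, and either one arrival order or the uniformly random order. The following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=2pt]
\item For every $x\in P_\calF$ there is a $c$-selectable scheme.
\item For every $x\in P_\calF$ and $y\in\mathbb{R}^N_{\ge0}$ there is a scheme with $\E[y(A)]\ge c\,(x\cdot y)$.
\item There is a $c$-approximation ex-ante prophet inequality.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:prophet}
Every matroid has an ex-ante prophet inequality with factor $1/2$ in adversarial order, and one with factor $1-1/e$ in random order.
\end{theorem}

\begin{corollary}\label{cor:main}
Every matroid has a $1/2$-OCRS and a $(1-1/e)$-RCRS.
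\end{corollary}

Our RCRS is explicit: given $x$ as a convex combination of independent sets, it only has to compute bipartite matchings. As a by-product, Appendix~\ref{sec:unknown} shows that the factor $1/2$ is also attainable without knowing the order.

\paragraph*{Optimality of the constants}
The rank~$1$ examples from~\cite{CVZ14,LS18} show that neither constant can be raised. For $x=(1-\epsilon,\epsilon)$ in this order, a $c$-OCRS needs $c\le 1-c(1-\epsilon)$. For $x=(1/n,\dots,1/n)$, any $c$-selectable scheme has $c\le\E|A|\le1-(1-1/n)^n$.

\paragraph*{Our techniques}
For \emph{random order}, the proof in~\cite{LS18} needs a residual optimum, prices discounted over time, a bound on sums of prices imported from~\cite{KW12}, a revenue--utility calculation, and finally duality. Its extension by MacRury, Nuti, and Vondr\'ak~\cite{MNV26} keeps this outline. We use none of these steps. We write $x$ as an average of independent sets and swap each selected element into all of them. If selections are driven by exponential clocks, each element leaves each set at rate at most $1$. It therefore survives to time $t$ with probability at least $e^{-t}$, and integrating gives $1-1/e$.

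Maintaining such an average by exchanges is an idea of Adamczyk and W{\l}odarczyk~\cite{AW18}, building on~\cite{ASW16}. For one matroid their scheme guarantees $1/2$. What we add is an acceptance probability under which single arrivals reproduce the clock process exactly.

For \emph{adversarial order}, the simplest earlier proofs we know follow Kalantarzadeh and Pashkovich~\cite{KP26}; see~\cite{MNV26,ABHM26}. They construct a weighted principal partition, pass to a direct sum of minors, establish a density inequality in each minor, and recombine the pieces. The partition comes either from repeatedly extracting and contracting a densest set~\cite{KP26,ABHM26} or from the subgradients of a nonsmooth potential~\cite{MNV26}.

Here our contribution is the proof, not the algorithm. Our prices satisfy the fixed-point conditions of~\cite[\S3]{MNV26} for one matroid, our selection rule is a restatement of theirs, and the idea that prices pay for blocked surplus is common to all three papers. But we obtain the prices by differentiating one smooth function, and we bound the blocked surplus with one bijection. No partition, minor, or density is constructed or analyzed.

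\subsection{Further Related Work}\label{sec:related}

The proof of Theorem~\ref{thm:equiv} is the argument of~\cite{CVZ14,LS18}, phrased as a game and included for completeness. As in~\cite{LS18}, the theorems assert existence; for computing a $(1/2-\epsilon)$-OCRS in polynomial time, see~\cite{LS18,MNV26}. The objective in \S\ref{sec:adv} is of Eisenberg--Gale type~\cite{EG59}, and the link between separable optimization over bases and principal partitions goes back to Fujishige~\cite{Fuj80}. Appendix~\ref{sec:unknown} borrows from Aminian, Niazadeh, and Nuti~\cite{ANN26} the idea of prescribing an output distribution that does not depend on the order. Their applications include weakly Rayleigh matroids.

Our proofs invoke none of these results. Beyond elementary facts about matroids and finite Markov chains, they use only Hall's theorem and the minimax theorem for finite games.

\section{Schemes and Ex-Ante Prophet Inequalities}\label{sec:equiv}

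This section proves Theorem~\ref{thm:equiv}, which does not involve matroids.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
(a)$\Rightarrow$(b) is linearity of expectation.

(b)$\Rightarrow$(a). Consider the finite zero-sum game in which one player picks a deterministic scheme, the other picks an element $i$, and the first receives $\Pr[i\in A]/x_i$. Against a mixed strategy $w$ of the second player, (b) with $y_i=w_i/x_i$ gives a reply with payoff at least $c$. By the minimax theorem, some mixture of schemes has payoff at least $c$ against every $i$.

(b)$\Rightarrow$(c). Let $x$ attain~\eqref{eq:exante}. Call $i$ active when $v_i$ lies in its top $x_i$ quantile, and set $y_i=\E[v_i\mid i\text{ active}]$, so that \eqref{eq:exante} equals $x\cdot y$. Run the scheme from (b). Its decision on $i$ depends on $v_i$ only through the activity of $i$, so it collects expected value $\sum_i y_i\Pr[i\in A]\ge c\,(x\cdot y)$.

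(c)$\Rightarrow$(b). Give $i$ the value $y_i$ if it is active and $0$ otherwise. Then \eqref{eq:exante} is at least $x\cdot y$. Run the algorithm from (c), omitting any inactive elements from its output.
\end{proof}

\section{Optimal Schemes for a Matroid}

We establish (b) with $c=1/2$ for adversarial order, and (a) with $c=1-1/e$ for random order. By Theorem~\ref{thm:equiv}, this proves both Theorem~\ref{thm:prophet} and Corollary~\ref{cor:main}.

\subsection{Notation and Basis Exchange}

From now on $\calF$ is the family of independent sets of a matroid, and $x\in P_\calF$ is fixed. We write $J-j+i$ for $(J\setminus\{j\})\cup\{i\}$, whether or not $j\in J$.

\begin{lemma}[Brualdi~\cite{Bru69}]\label{lem:exchange}
For independent sets $I,J$ there is an injection $\phi:I\to N$ that fixes every element of $I\cap J$, such that $J-\phi(i)+i$ is independent for all $i\in I$. If $I$ and $J$ are bases, then $\phi$ is a bijection from $I$ to $J$.
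\end{lemma}

\begin{proof}
Enlarging $I$ and $J$ only strengthens the claim, so assume they are bases. For $i\in I\cap J$ let $C_i=\{i\}$. For $i\in I\setminus J$ let $C_i\subseteq J$ be such that $C_i+i$ is the unique circuit in $J+i$. In both cases $C_i$ spans $i$, and $J-j+i$ is a basis for every $j\in C_i$. For $X\subseteq I$, the set $\bigcup_{i\in X}C_i$ spans the independent set $X$, so it has at least $|X|$ elements. Hall's theorem gives distinct representatives $\phi(i)\in C_i$.
\end{proof}

\subsection{Adversarial Order}\label{sec:adv}

\begin{theorem}\label{thm:adv}
For every $y\ge0$ there is a scheme that has $\E[y(A)]\ge\frac12\,(x\cdot y)$ in every arrival order.
\end{theorem}

Let $q$ maximize $\sum_i x_iy_i\log(x_i+q_i)$ over the convex hull of the indicator vectors of bases. Define \emph{prices} by the gradient at $q$:
\begin{equation}\label{eq:price}
p_i:=\frac{x_iy_i}{x_i+q_i},\qquad\text{and let}\qquad W:=p\cdot q.
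\end{equation}
Moving from $q$ toward a basis $B$ cannot increase the objective, so $p(B)\le W$. Call $B$ a \emph{top basis} if $p(B)=W$. Since $q$ is an average of bases and $p\cdot q=W$, it is an average of top bases. Since $x$ is an average of independent sets and $p\ge0$, we also have $p\cdot x\le W$. Hence
\begin{equation}\label{eq:twoW}
x\cdot y\;=\;p\cdot x+p\cdot q\;\le\;2W.
\end{equation}

Call a set \emph{safe} if it is contained in a top basis. \textbf{The scheme selects an active element whenever the selected set remains safe.} For a safe set $A$, let $F(A)=\{i\notin A: A+i\text{ is safe}\}$ be the set of elements that could still be added.

\begin{lemma}\label{lem:safe}
Every safe set $A$ satisfies $p(A)+\sum_{i\in F(A)}p_iq_i\ge W$.
\end{lemma}

\begin{proof}
As $q$ is an average of top bases, it suffices to show $p(B\cap F(A))\ge W-p(A)$ for each top basis $B$. Take a top basis $J\supseteq A$ and the bijection $\phi:B\to J$ of Lemma~\ref{lem:exchange}. No basis costs more than $J$, so $p_i\le p_{\phi(i)}$ for all $i\in B$. Both sides sum to $W$, so equality holds for each $i$, and each $J-\phi(i)+i$ is a top basis.

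Suppose $\phi(i)\notin A$. Then this top basis contains $A+i$. Also $i\notin A$, because $\phi$ fixes $B\cap A$ pointwise. Thus $i\in F(A)$. Summing over these $i$ gives $p(B\cap F(A))\ge p(J\setminus A)=W-p(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Let $A$ be the final selected set. Whether $i$ can be safely added when it arrives is independent of its own activity. If $i\in F(A)$ then it could have been, since subsets of safe sets are safe. Therefore
\begin{equation}\label{eq:free}
\Pr[i\in A]\;\ge\;x_i\Pr[i\in F(A)].
\end{equation}
By~\eqref{eq:price} we have $y_i=p_i+p_iq_i/x_i$. Applying \eqref{eq:free}, Lemma~\ref{lem:safe}, and~\eqref{eq:twoW} in turn,
\[
\E[y(A)]\;\ge\;\E\Big[p(A)+\sum_{i\in F(A)}p_iq_i\Big]\;\ge\;W\;\ge\;\tfrac12\,(x\cdot y).\qedhere
\]
\end{proof}

The scheme never consults the order, so neither does the resulting prophet inequality. The proof is unchanged if an adversary chooses each arrival after observing the past.

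\subsection{Random Order}\label{sec:random}

\begin{theorem}\label{thm:random}
In uniformly random order there is a scheme with $\Pr[i\in A]\ge(1-1/e)\,x_i$ for all $i$.
\end{theorem}

Draw $n$ independent uniform points in $[0,1]$ and assign them, in increasing order, to the successive arrivals. The elements then have independent uniform \emph{arrival times}.

Write $x$ as a convex combination of independent sets $I_1,\dots,I_m$ with weights $\lambda_1,\dots,\lambda_m$. The weights stay fixed. The sets will change, but they remain independent and always contain the selected set $A$, which starts empty. Fix a map as in Lemma~\ref{lem:exchange} for each ordered pair of independent sets, and let $\phi_{k\ell}$ be the map for the current pair $(I_k,I_\ell)$. The \emph{move} $(i,k)$ is \emph{available} when $i\in I_k\setminus A$, and it performs
\[
A\leftarrow A+i,\qquad\qquad I_\ell\leftarrow I_\ell-\phi_{k\ell}(i)+i\quad\text{for all $\ell$ simultaneously}.
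\]
Since $\phi_{k\ell}$ is injective and fixes $A$ pointwise, no selected element is removed. So the new sets are independent and contain the new $A$. The set $I_\ell\setminus A$ loses $\phi_{k\ell}(i)$, if it was present, and is otherwise unchanged. Using the state just before time $t$, put
\[
z_i(t):=\sum_{k\,:\,i\in I_k\setminus A}\lambda_k
\qquad\text{and}\qquad
Z_i(t):=\int_0^t z_i(s)\,ds .
\]
Thus $z_i$ starts at $x_i$, never increases, and vanishes once $i$ is selected.

\textbf{When an active element $i$ arrives at time $t$, the scheme makes at most one move, choosing each available $(i,k)$ with probability}
\[
\frac{\lambda_k}{x_i}\,e^{-Z_i(t)}.
\]
These probabilities sum to $z_i(t)e^{-Z_i(t)}/x_i\le1$. With the remaining probability, $i$ is rejected.

We compare the scheme with the \emph{clock process}: the continuous-time Markov chain, started from the same state, in which every available move $(i,k)$ occurs at rate $\lambda_k$.

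\begin{lemma}\label{lem:clock}
On the time interval $[0,1]$, the scheme and the clock process have the same law.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemma~\ref{lem:clock} we may analyze the clock process. An element $j$ leaves $I_\ell\setminus A$ only through a move $(i,k)$ with $\phi_{k\ell}(i)=j$. In any state, injectivity allows at most one such move for each $k$, so $j$ leaves at rate at most $\sum_k\lambda_k=1$. Hence, if $j$ starts in $I_\ell$, it is still in $I_\ell\setminus A$ at time $t$ with probability at least $e^{-t}$. Summing over $\ell$ with weights $\lambda_\ell$ gives $\E[z_j(t)]\ge x_je^{-t}$. Since $j$ enters $A$ at rate $z_j(t)$,
\[
\Pr[j\in A\text{ at time }1]\;=\;\int_0^1\E[z_j(t)]\,dt\;\ge\;\Big(1-\frac1e\Big)x_j.\qedhere
\]
\end{proof}

It remains to check that single arrivals imitate the clocks.

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
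Fix a \emph{history} $h$, that is, a sequence of successively available moves $(i_1,k_1),\dots,(i_r,k_r)$ at times $0<t_1<\dots<t_r<1$. It determines the state at all times, and hence the functions $z_j$ and $Z_j$. The clock process has total jump rate $\sum_jz_j(t)$. So the density, with respect to $dt_1\cdots dt_r$, of its making exactly these moves is
\begin{equation}\label{eq:density}
\prod_{a=1}^r\lambda_{k_a}\cdot\prod_{j\in N}e^{-Z_j(1)}.
\end{equation}

In the scheme, each element has its own independent arrival time, activity, and coin. By induction over the arrivals, the scheme produces $h$ exactly when every element, faced with the past that $h$ prescribes at its arrival time, acts as $h$ prescribes. For fixed $h$, each of these conditions involves the randomness of one element only. The density of $h$ is therefore a product with one factor per element.
\begin{itemize}[itemsep=2pt,topsep=2pt]
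\item An element $j=i_a$ must arrive at $t_a$, be active, and choose $k_a$. Its factor is $\lambda_{k_a}e^{-Z_j(t_a)}$. This equals $\lambda_{k_a}e^{-Z_j(1)}$, because $z_j$ vanishes after $t_a$.
\item Any other element $j$ must make no move. Its factor is $1-\int_0^1z_j(t)e^{-Z_j(t)}\,dt=e^{-Z_j(1)}$.
\end{itemize}
The product of these factors is~\eqref{eq:density}.
\end{proof}

\appendix
\section{A $1/2$-Selectable Scheme for Unknown Order}\label{sec:unknown}

This appendix is not needed for the results above. Lee and Singla asked whether $1/2$ remains attainable against an online or an almighty adversary. Lemma~\ref{lem:safe} gives a positive answer for the \emph{online} adversary, who picks each arrival knowing all earlier activities and decisions. We make no claim about the almighty adversary, who also knows the future.

\begin{theorem}
For every matroid and $x\in P_\calF$, a single scheme is $1/2$-selectable against all online adversaries.
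\end{theorem}

\begin{proof}
Given $y\ge0$, define safe sets as in \S\ref{sec:adv}, and draw a safe set $S$ with probability $\mu(S)$ proportional to $\prod_{i\in S}x_i$. Since subsets of safe sets are safe,
\begin{equation}\label{eq:ratio}
\mu(T+i)\le x_i\,\mu(T)\qquad\text{for all }T\subseteq N\text{ and }i\notin T,
\end{equation}
with equality when $T+i$ is safe. In particular $\Pr[i\in S]=x_i\Pr[i\in F(S)]$. So $S$ satisfies~\eqref{eq:free}, and the last display in the proof of Theorem~\ref{thm:adv} gives $\E[y(S)]\ge\frac12(x\cdot y)$.

Only finitely many distributions arise as $y$ varies. Playing the game of \S\ref{sec:equiv} with these in place of schemes, we obtain a mixture $\mu$ with $\Pr_\mu[i\in S]\ge x_i/2$ for all $i$. It is supported on independent sets, and it still satisfies the linear inequalities~\eqref{eq:ratio}.

Now suppose the set $U$ has arrived, $A\subseteq U$ has been selected, and $i$ comes next. Let $\pi_j=\Pr_\mu[j\in S\mid S\cap U=A]$ for $j\in N$. Summing~\eqref{eq:ratio} over all $T\not\ni i$ with $T\cap U=A$ shows that $\pi_i\le x_i$. If $i$ is active, select it with probability $\pi_i/x_i$. Given the past, $i$ is then selected with probability exactly $\pi_i$. Thus the event $S\cap U=A$ keeps positive probability under $\mu$, so $A$ stays independent. Moreover, each $\pi_j$ is a martingale, however the next element is chosen. It starts at $\Pr_\mu[j\in S]\ge x_j/2$ and ends at the indicator of $j\in A$.
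\end{proof}

\begin{thebibliography}{ABHM26}

\bibitem[ABHM26]{ABHM26}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal.
Optimal matroid prophets against almighty adversaries and delegation.
arXiv:2611.30933, 2026.

\bibitem[ANN26]{ANN26}
M.~R. Aminian, R.~Niazadeh, and P.~Nuti.
Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation.
arXiv:2603.21532, 2026.

\bibitem[ASW16]{ASW16}
M.~Adamczyk, M.~Sviridenko, and J.~Ward.
Submodular stochastic probing on matroids.
\emph{Mathematics of Operations Research}, 41(3), 2016.

\bibitem[AW18]{AW18}
M.~Adamczyk and M.~W{\l}odarczyk.
Random order contention resolution schemes.
In \emph{FOCS}, 2018.

\bibitem[Bru69]{Bru69}
R.~A. Brualdi.
Comments on bases in dependence structures.
\emph{Bulletin of the Australian Mathematical Society}, 1(2), 1969.

\bibitem[CVZ14]{CVZ14}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
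Submodular function maximization via the multilinear relaxation and contention resolution schemes.
\emph{SIAM Journal on Computing}, 43(6), 2014.

\bibitem[EG59]{EG59}
E.~Eisenberg and D.~Gale.
Consensus of subjective probabilities: The pari-mutuel method.
\emph{Annals of Mathematical Statistics}, 30(1), 1959.

\bibitem[EHKS18]{EHKS18}
S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla.
Prophet secretary for combinatorial auctions and matroids.
In \emph{SODA}, 2018.

\bibitem[FSZ16]{FSZ16}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes.
In \emph{SODA}, 2016.

\bibitem[Fuj80]{Fuj80}
S.~Fujishige.
Lexicographically optimal base of a polymatroid with respect to a weight vector.
\emph{Mathematics of Operations Research}, 5(2), 1980.

\bibitem[KP26]{KP26}
S.~Kalantarzadeh and K.~Pashkovich.
Simple and almost non-adaptive $\frac12$-approximation for matroid prophet inequalities.
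arXiv:2607.20269, 2026.

\bibitem[KW12]{KW12}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities.
In \emph{STOC}, 2012.

\bibitem[LS18]{LS18}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities.
In \emph{ESA}, 2018. Numbering follows arXiv:1806.09251.

\bibitem[MNV26]{MNV26}
C.~MacRury, P.~Nuti, and J.~Vondr\'ak.
Prophet inequalities and online contention resolution for matchoids.
arXiv:2609.20939, 2026.

\end{thebibliography}

\end{document}
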